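\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rh}{\widehat r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{When Counting Determines Mobility:\\ a Characterization in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the plane the generic mobility of a linkage can be found by counting. In
3-space this is a conjecture of Dress, and in higher dimensions it is false.
We characterize, in every dimension, the graphs for which it is true. The
Dress formula holds for a graph exactly when its self-stresses and motions
satisfy one first-order identity, and exactly when the rank of its closure
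does not rise if one coordinate of each joint is replaced by a $2\times2$
matrix. The proof splits a self-stress into rigid clusters by means of
commuting operators built from a motion. For each fixed dimension we obtain
a deterministic polynomial algorithm for the mobility of all these graphs.
For every other graph, an explicit abstract rigidity matroid gives the
closure a larger rank than generic rigidity does.
\end{abstract}

\section{Introduction}
Since Maxwell and Gr\"ubler, the degrees of freedom of a linkage have been
estimated by comparing the number of coordinates with the number of
constraints. For generic frameworks in the plane, this count is exact once it
is corrected for overbraced parts~\cite{Laman,LY}. Servatius, Shai and
Whiteley~\cite{SSW} used this to identify the Assur graphs of kinematics with
rigidity circuits. They pointed to the lack of such a count as the first
obstacle to treating spatial linkages in the same way.

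Two difficulties appear beyond the plane. The first is that overbraced parts
can share hinges which are not bars. Dress proposed a formula for 3-space
that allows for this by counting on the rigid clusters of the graph. Clinch,
Jackson and Tanigawa proved it for the cofactor matroid of spline theory, and
showed that this is the maximal abstract 3-rigidity matroid~\cite{CJT1,CJT2}.
For frameworks it remains a conjecture; see~\cite{JJV}. The second difficulty
is that from dimension 4 on there are dependencies which no cluster explains,
such as that of $K_{6,6}$~\cite{BR,GSS}. Exact counts in all dimensions are
known for special structures, for instance body-and-bar
frameworks~\cite{Tay}. We know of no earlier general description of where
counting succeeds.

We have two aims. One is to give that description, for all graphs and all
dimensions (Theorem~\ref{main}). Its substance is that a single first-order
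identity, which mentions no clusters or subgraphs, forces every self-stress to
decompose into rigid clusters. The other is to turn the description into
algorithms (\S3.3).

The matrices of \S2.4 come from the theory of non-commutative
rank~\cite{FR,IQS}, in the partially commutative form of~\cite{KVV,ACM}. The
computation of the rank of such matrices is due to Arvind, Chatterjee and
Mukhopadhyay~\cite{ACM}. We also use an observation of
Connelly~\cite{Connelly} and a form of Whiteley's theorem on scene
analysis~\cite{Scene}, both reproved below. The step of differentiating along
a line of configurations with a common stress is borrowed from the study of
degenerate Gauss maps~\cite{AG}.

We do not prove the conjecture of Dress, nor the maximality conjectures of
Graver and Whiteley in higher dimensions. What remains open is stated in \S4.

\section{Preliminaries}
Throughout, $d\ge1$, and $G=(V,E)$ is a simple graph with $n\ge d+2$ vertices.
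We identify a graph on $V$ with its edge set, and write $K(X)$ for the complete
graph on $X\subseteq V$. The rank of $G$ in the generic $d$-dimensional
rigidity matroid is $r(G)$, so $G$ has $dn-\binom{d+1}{2}-r(G)$ internal
degrees of freedom.

\subsection{Counting on rigid clusters}
For $|X|\ge d+1$, the framework on $K(X)$ has
\[
\nu(X)=\binom{|X|}{2}-d|X|+\binom{d+1}{2}=\binom{|X|-d}{2}
\]
independent self-stresses. The \emph{closure} $F$ of $G$ consists of all pairs
$e$ with $r(G+e)=r(G)$. A \emph{cluster} of $G$ is the vertex set of a maximal
complete subgraph of $F$ with at least $d+2$ vertices. We say that $G$
satisfies the \emph{Dress formula} if
\begin{equation}\label{dress}
r(G)=|F|-\sum_{X\text{ a cluster}}\nu(X).
\end{equation}
For $d=3$ this is the formula conjectured by Dress, with its hinge terms
collected in $|F|$.

For example, the double banana in 3-space consists of two copies of $K_5$ with
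a common edge, which is then deleted. It has 18 edges, as Maxwell's count
requires for rigidity. Its closure has 19 edges and two clusters, and
(\ref{dress}) gives the correct rank 17. On the other hand, $K_{6,6}$ in
4-space is closed and has no clusters, but it has 36 edges and rank 35.

\subsection{Frameworks, motions and stresses}
We use complex homogeneous coordinates. A configuration is a matrix
$p\in\C^{V\times(d+1)}$, with rows $p_v$ and columns $p^0,\dots,p^d$. For a
matrix $u$ of the same size put
\[
s(p,u)=pu^T+up^T,\qquad s_{vw}(p,u)=p_v\cdot u_w+p_w\cdot u_v .
\]
The \emph{rigidity matrix} $R(G,p)$ sends $u$ to the entries $s_{vw}(p,u)$ with
$vw\in E$ or $v=w$. It is linear in $p$. If $p^0$ is the all-ones vector, the
diagonal equations eliminate $u^0$ and leave the usual rigidity matrix.
Rescaling the points $p_v$ does not change the rank. So the generic rank of
$R(G,p)$ is $n+r(G)$.

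A \emph{motion} is an element of the kernel. It is \emph{trivial on $X$} if
there is a skew matrix $J$ with $u_v=Jp_v$ for all $v\in X$. A \emph{stress} is
a symmetric matrix $\Omega$ with $\Omega p=0$ whose off-diagonal entries vanish
outside $E$. Since
\begin{equation}\label{pair}
\tr\bigl(\Omega\,s(p,u)\bigr)=2\tr(p^T\Omega u),
\end{equation}
the stresses represent the left kernel of $R(G,p)$. They form a space of
dimension $|E|-\rank R(G,p)+n$.

Let $\U$ be the set of configurations in which any $d+1$ points are independent
and every graph on $V$ has its generic rank. It is Zariski open, nonempty, and
invariant under linear changes of coordinates. For $p\in\U$, the graphs $G$ and
$F$ have the same motions, and a generic motion has $s_{vw}(p,u)\ne0$ for every
pair of distinct vertices with $vw\notin F$. As the rank is constant on $\U$,
every motion extends to a holomorphic family of motions near $p$.

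A \emph{variation} of a motion $u$ of $(F,p)$ is a pair $(\dot p,\dot u)$ with
\[
R(F,p)\dot u+R(F,\dot p)u=0 .
\]
For $p\in\U$, every displacement $\dot p$ occurs in a variation, and determines
$\dot u$ up to adding a motion.

\begin{lemma}\label{var}
Let $p\in\U$, and let $\Omega$ be a stress and $u$ a motion of $(F,p)$.
\begin{enumerate}
\item[(a)] \emph{(Connelly)} $\Omega u=0$. Hence, in a variation of $u$, the
matrix $\Omega\dot u$ depends only on $\dot p$.
\item[(b)] Any two variations $(\dot p,\dot u)$ and $(p',u')$ of $u$ satisfy
\[
\tr(\dot p^T\Omega u')+\tr(p'^T\Omega\dot u)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Pairing the equation of a variation with $\Omega$ gives
$\tr(\dot p^T\Omega u)=0$ for every $\dot p$, which is (a). For (b), extend $u$
to a holomorphic family of motions at $p+\sigma\dot p+\tau p'$. By (a) we may
take $\dot u$ and $u'$ to be its two partial derivatives. Its mixed derivative
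$\ddot u$ satisfies
\[
R(F,p)\ddot u+R(F,\dot p)u'+R(F,p')\dot u=0 .
\]
Pair this with $\Omega$ and use (\ref{pair}).
\end{proof}

\subsection{Admissible counts}
A family $\X$ of subsets of $V$, each of size at least $d+2$, is
\emph{admissible} if every nonempty subfamily $\cS$ satisfies
\[
\sum_{X\in\cS}(|X|-d)\le\Bigl|\bigcup\cS\Bigr|-d .
\]
Write $K(\X)=\bigcup_{X\in\X}K(X)$, and define the purely combinatorial number
\[
c(G)=\min_{\X\text{ admissible}}\Bigl(|E\cup K(\X)|-\sum_{X\in\X}\nu(X)\Bigr).
\]
The empty family gives $|E|$, and the family $\{V\}$ gives Maxwell's bound.

For $q\in\C^{V\times d}$, let $L_q(X)$ be the space of vectors $\lambda$
supported on $X$ with $\lambda^Tq=0$. If any $d$ rows of $q$ are independent
and $|X|\ge d$, then $L_q(X)$ has dimension $|X|-d$.

\begin{lemma}\label{scene}
Let $q$ be generic.
\begin{enumerate}
\item[(a)] If $\X$ is admissible, the sum of the spaces $L_q(X)$, $X\in\X$, is
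direct.
\item[(b)] If $\X$ is not admissible but all its proper subfamilies are, then
these spaces span $L_q(\bigcup\X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=\bigcup\X$. Suppose that integers $m_X\ge0$ satisfy
$\sum_{X\in\cS}m_X\le|\bigcup\cS|-d$ for every nonempty $\cS\subseteq\X$. We
show that the sum of the $L_q(X)$ has dimension at least $\sum m_X$.

Form a matrix with columns indexed by $U$. Give it $m_X$ generic rows supported
on $X$, for each $X$, and add unrestricted generic rows until it has $|U|-d$
rows. If any $d$ columns are deleted, the support of the remaining square
matrix satisfies Hall's condition. So all maximal minors are nonzero. Take a
basis of the kernel as the columns of $q$ on $U$. Then any $d$ of these rows of
$q$ are independent, and the rows of the matrix chosen for $X$ lie in $L_q(X)$.
This proves the bound for one $q$ in general position, and hence for generic
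$q$.

For (a), take $m_X=|X|-d$. For (b), take any $m_X\le|X|-d$ with sum $|U|-d$.
\end{proof}

\begin{lemma}\label{clusters}
Let $p$ be generic. The stress spaces of the graphs $K(X)$, for $X$ in an
admissible family, are linearly independent. The clusters of any graph form an
admissible family.
\end{lemma}

\begin{proof}
Let $q$ be $p$ with one column deleted. The columns of a stress of $K(X)$ lie in
$L_q(X)$, so the first assertion follows from Lemma~\ref{scene}(a).

Suppose that the clusters are not admissible, and let $\X$ be a minimal
inadmissible subfamily. It has at least two members; put $U=\bigcup\X$. Let $u$
be a motion, fix $\alpha$, and let $q$ be $p$ without the column $p^\alpha$. On
each $X\in\X$ the motion is trivial, and a skew matrix has zero diagonal. So
$u^\alpha$ is, on $X$, a combination of the columns of $q$. It is therefore
annihilated by each $L_q(X)$, and by Lemma~\ref{scene}(b) it is annihilated by
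$L_q(U)$. As this holds for every $\alpha$, there is one matrix $J$ with
$u_v=Jp_v$ on $U$. The points of any $X\in\X$ span $\C^{d+1}$, so $J$ is skew.
Thus every motion is trivial on $U$, and $K(U)\subseteq F$. This contradicts the
maximality of the clusters.
\end{proof}

\subsection{Matrix coordinates}
Choose positive integers $N_0,\dots,N_d$ with product $N$. In $R(G,p)$, replace
each coordinate $p_v^\alpha$ by an $N\times N$ matrix
\[
P_v^\alpha=I_{N_0}\otimes\cdots\otimes A_v^\alpha\otimes\cdots\otimes I_{N_d},
\]
where $A_v^\alpha$ is an arbitrary $N_\alpha\times N_\alpha$ matrix. Coordinates
along different axes still commute, while those along the same axis need not.
Call the resulting block matrix $R(G,P)$, and define $\rh(G)$ by
\[
n+\rh(G)=\max\ \frac1N\rank R(G,P),
\]
the maximum being over all sizes and all such substitutions. We use the
following published results.

\begin{theorem}[\cite{KVV}; \cite{ACM}, Theorem 1]\label{acm}
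Let $T$ be a matrix of linear forms with integer coefficients, in variables
that are divided into $k$ classes. Substitute matrices for the variables as
above, with one tensor factor for each class. The maximum of
$\frac1N\rank$ is the rank of $T$ over the universal skew field of fractions of
the tensor product of the $k$ free $\mathbb Q$-algebras on these classes. For
fixed $k$ it can be computed in deterministic polynomial time.
\end{theorem}

\begin{lemma}\label{sandwich}
Every graph satisfies $r(G)\le\rh(G)\le c(G)$.
\end{lemma}

\begin{proof}
Scalar substitutions give the first inequality. For the second, fix the sizes
and let $P$ be generic. Given vectors $J_{\alpha\beta}=-J_{\beta\alpha}$ in
$\C^N$, put $u_v^\alpha=\sum_\beta P_v^\beta J_{\alpha\beta}$. The block row
$vw$ takes the value
\[
\sum_{\alpha\ne\beta}\bigl(P_v^\alpha P_w^\beta+P_w^\alpha P_v^\beta\bigr)
J_{\alpha\beta}=0,
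\]
because the coefficient is symmetric in $\alpha$ and $\beta$. So the trivial
motions survive.

At a generic scalar substitution, the block matrix is $N$ copies of the
ordinary one. The trivial motions are independent there on any set $X$ of at
least $d+1$ vertices, so they are also independent at $P$. Hence $R(K(X),P)$ has
the same rank as at the scalar substitution, and its left kernel has dimension
$N\nu(X)$ at both points.

For an admissible $\X$, these left kernels are independent at the scalar
substitution by Lemma~\ref{clusters}. They are therefore independent at $P$. It
follows that
\[
\rank R(G,P)\le\rank R(E\cup K(\X),P)\le
N\Bigl(n+|E\cup K(\X)|-\sum_{X\in\X}\nu(X)\Bigr).\qedhere
\]
\end{proof}

\section{Characterizations of the Dress formula}

\subsection{Basic characterization}
For $f\in\C^V$ and $a\in\C^{d+1}$, the displacement $\dot p=fa^T$ moves every
joint in the direction $a$. The vector $\dot ua\in\C^V$ records the change in
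the component of the motion in that direction.

\begin{theorem}\label{main}
Let $G$ be a graph with closure $F$, in any dimension $d$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $r(G)=c(F)$.
\item[(ii)] $G$ satisfies the Dress formula. Equivalently, at a generic
configuration every stress of $F$ is a sum of stresses of the clusters.
\item[(iii)] $\rh(F)=r(G)$.
\item[(iv)] If the last coordinate of each joint is replaced by a generic
$2\times2$ matrix, and the others by generic scalar matrices, then $R(F,P)$ has
rank $2(n+r(G))$.
\item[(v)] For every $p\in\U$, every stress $\Omega$ and motion $u$ of $(F,p)$,
and every variation of $u$ with $\dot p=fa^T$, we have
\[
\Omega\,\dot u\,a=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The stress space of $F$ has dimension $|F|-r(G)$. By Lemma~\ref{clusters}, the
stresses of the clusters span a subspace of dimension $\sum\nu(X)$. So the two
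forms of (ii) agree.

\smallskip\noindent\emph{(ii) implies (i).}
The clusters are admissible and their edges lie in $F$, so $c(F)\le r(G)$.
Lemma~\ref{sandwich} gives $c(F)\ge r(F)=r(G)$.

\smallskip\noindent\emph{(i) implies (iii).}
This follows from Lemma~\ref{sandwich} applied to $F$.

\smallskip\noindent\emph{(iii) implies (iv).}
Take $N_0=\dots=N_{d-1}=1$ and $N_d=2$. The rank is at most $2(n+\rh(F))$ by
definition, and scalar substitutions attain $2(n+r(G))$.

\smallskip\noindent\emph{(iv) implies (v).}
A change of coordinates $p\mapsto pT$, $u\mapsto uT^{-T}$ preserves $\U$, the
stresses and $s(p,u)$. So we may take $a$ to be the last coordinate vector.
Write $R(\cdot)$ for $R(F,\cdot)$. For $f,g\in\C^V$ consider
\[
R(p)\otimes I_2+\varepsilon R(ga^T)\otimes E_{12}+\varepsilon R(fa^T)\otimes E_{21},
\]
where $E_{12}$ and $E_{21}$ are the $2\times 2$ matrix units. This is a
substitution of the kind in (iv). Its rank is therefore at most $2(n+r(G))$,
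with equality at $\varepsilon=0$, so it is constant near $0$. Hence the kernel
vector $(u,0)$ extends to a power series
\[
(u,0)+\varepsilon(x_1,y_1)+\varepsilon^2(x_2,y_2)+\cdots
\]
in the kernel. The second component at order $\varepsilon$ and the first
component at order $\varepsilon^2$ give
\[
R(p)y_1+R(fa^T)u=0,\qquad R(p)x_2+R(ga^T)y_1=0 .
\]
The first equation says that $(fa^T,y_1)$ is a variation of $u$. Pairing the
second with $\Omega$ gives $g^T\Omega y_1a=0$. By Lemma~\ref{var}(a),
$\Omega y_1=\Omega\dot u$ for every variation with $\dot p=fa^T$. As $g$ is
arbitrary, (v) follows.

\smallskip\noindent\emph{(v) implies (ii).}
This is Theorem~\ref{decomp} below.
\end{proof}

Conditions (i) and (ii) are combinatorial. Condition (i) says that some count
certifies both the mobility of $G$ and all its implied bars, and (ii) says that
the clusters then provide such a count. Conditions (iii) and (iv) are the ones
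that can be tested efficiently. Condition (v) is a statement about small
displacements of the joints, and involves no subgraphs.

To see (v) fail, take $K_{6,6}$ with $d=4$. Each of its parts has one linear
dependency, say $\lambda$ and $\mu$, and
$\Omega=\lambda\mu^T+\mu\lambda^T$ is a stress. Let $Q$ be the symmetric matrix
of a quadric through the twelve points. Setting $u_v=Qp_v$ on the first part and
$u_v=-Qp_v$ on the second gives a motion. Moving a single joint $v$ of the first
part in the direction $a$ gives $\Omega\dot ua=(a^TQa)\lambda_v\,\mu$, which is
nonzero for generic $a$.

\subsection{Decomposition of a stress into clusters}

\begin{theorem}\label{decomp}
Assume condition (v). Then for every $p\in\U$, every stress of $(F,p)$ is a sum
of stresses of the clusters.
\end{theorem}

\begin{proof}
Fix a stress $\Omega$. Fix also a motion $u$ with $s_{vw}(p,u)\ne0$ for all
distinct $v,w$ with $vw\notin F$. Put
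\[
W=\C^V/\ker\Omega .
\]
Then $\Omega$ induces a nondegenerate symmetric form $\langle\ ,\ \rangle$ on
$W$. We write $\bar f$ for the class of $f\in\C^V$, and $e_v$ for the unit
vector at $v$. The columns of $p$ have class zero. By Lemma~\ref{var}(a), so do
the columns of every motion.

\smallskip\noindent\emph{Step 1: operators on $W$.}
For $a,b\in\C^{d+1}$ and $f\in\C^V$, take a variation of $u$ with
$\dot p=fb^T$, and put
\[
D_{ab}f=\overline{\dot u\,a}\in W .
\]
By Lemma~\ref{var}(a) this is well defined, and it is linear in each of $a$, $b$
and $f$. Apply Lemma~\ref{var}(b) to the displacements $fb^T$ and $ga^T$. It
gives
\begin{equation}\label{adj}
\langle\bar g,D_{ab}f\rangle=-\langle\bar f,D_{ba}g\rangle .
\end{equation}
In particular $D_{ab}f$ depends only on $\bar f$, so $D_{ab}$ is an operator on
$W$. Condition (v) says that $D_{aa}=0$ for all $a$. Hence $D_{ab}=-D_{ba}$, and
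by (\ref{adj}) every $D_{ab}$ is self-adjoint.

\smallskip\noindent\emph{Step 2: the operators commute.}
Fix $b,c\in\C^{d+1}$ and put
\[
p_t=p+t\bigl((ub)c^T-(uc)b^T\bigr).
\]
This is $p+tuA$ for the skew matrix $A=bc^T-cb^T$. Therefore
\[
s(p_t,u)=s(p,u)+t\,u(A+A^T)u^T=s(p,u),
\]
and $\Omega p_t=0$ because $\Omega u=0$. So the same $u$ is a motion, and the
same $\Omega$ is a stress, at $p_t$.

For small $t$ we have $p_t\in\U$. Step 1 then gives operators $D^t_{xy}$ on the
same space $W$, with $D^t_{aa}=0$. They depend continuously on $t$, since the
rigidity matrix has constant rank on $\U$.

The linear map $(p,u)\mapsto(p+tuA,u)$ preserves $s$ identically. So it carries
variations at $(p,u)$ to variations at $(p_t,u)$. It sends a variation
$(fa^T,\dot u)$ to one with the same $\dot u$ and with displacement
\[
fa^T+t(\dot ub)c^T-t(\dot uc)b^T .
\]
Computing the class of $\dot ua$ at $p$ and at $p_t$, we obtain
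\[
D_{aa}=D^t_{aa}+t\,D^t_{ac}D_{ba}-t\,D^t_{ab}D_{ca}.
\]
Both $D_{aa}$ and $D^t_{aa}$ vanish. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{comm}
D_{ab}D_{ac}=D_{ac}D_{ab}\qquad\text{for all }a,b,c .
\end{equation}

Now consider the multilinear map $T(a,b,c,e)=[D_{ab},D_{ce}]$. It is alternating
in $a,b$ and in $c,e$. By (\ref{comm}) it is alternating in $a,c$ as well. So it
is alternating in all four arguments. Exchanging the pairs $(a,b)$ and $(c,e)$
is an even permutation, but it changes the sign of a commutator. Hence $T=0$.

\smallskip\noindent\emph{Step 3: splitting the stress.}
Decompose $W=\bigoplus_JW_J$ into the joint generalized eigenspaces of the
commuting operators $D_{ab}$. The eigenvalue $J(a,b)$ of $D_{ab}$ on $W_J$ is an
alternating bilinear form in $a$ and $b$. The operators are self-adjoint, so
distinct spaces $W_J$ are orthogonal.

Let $e_v^J$ be the component of $\bar e_v$ in $W_J$, and put
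\[
(\Omega_J)_{vw}=\langle e_v^J,e_w^J\rangle,\qquad X_J=\{v: e_v^J\ne0\}.
\]
By orthogonality, $\Omega=\sum_J\Omega_J$. Each $\Omega_J$ is symmetric and is
supported on $X_J\times X_J$. For each $\alpha$, the relation
$\sum_wp_w^\alpha\bar e_w=0$ holds in every component, so $\Omega_Jp=0$. Thus
$\Omega_J$ is a stress of $K(X_J)$.

\smallskip\noindent\emph{Step 4: each $X_J$ is rigid.}
Multiplying both $p_v$ and $u_v$ by the same scalar preserves the equations of a
motion. Hence $(e_vp_v^T,\,e_vu_v^T)$ is a variation of $u$. This means that
\[
D_{a\,p_v}\,\bar e_v=(u_v\cdot a)\,\bar e_v\qquad\text{for all }a .
\]
The same equation holds for each component $e_v^J$. If $v\in X_J$, then $e_v^J$
is an eigenvector in $W_J$, and so $u_v\cdot a=J(a,p_v)$ for all $a$. For
$v,w\in X_J$ it follows that
\[
s_{vw}(p,u)=J(p_v,p_w)+J(p_w,p_v)=0 .
\]
By the choice of $u$, we conclude that $K(X_J)\subseteq F$.

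If $\Omega_J\ne0$, then $|X_J|\ge d+2$, because any $d+1$ points of $p$ are
independent. So $X_J$ lies in a cluster, and $\Omega_J$ is a stress of that
cluster.
\end{proof}

By Lemma~\ref{clusters}, the decomposition over the clusters is unique at a
generic configuration. In the plane it is the familiar fact, on which the
description of Assur graphs in~\cite{SSW} rests, that a circuit lies within one
rigid piece. In higher dimensions a circuit may run through many clusters, and
the eigenvalues $J$ are the infinitesimal rigid motions of those clusters.

\subsection{Algorithms and abstract rigidity}

\begin{corollary}\label{alg}
\begin{enumerate}
\item[(a)] For each fixed $d$, the number $\rh(G)$ can be computed in
deterministic polynomial time. It is an upper bound for $r(G)$ that is at least
as good as every admissible count, and it equals $r(G)$ whenever one of these
counts does.
\item[(b)] For each fixed $d$, if $G$ satisfies the Dress formula, then its
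rank, closure and clusters can be computed in deterministic polynomial time.
Conversely, if $\rh$ gives the correct rank of $G$ and of $G+e$ for every pair
$e$, then $G$ satisfies the Dress formula.
\item[(c)] Whether $G$ satisfies the Dress formula can be decided in randomized
polynomial time, even when $d$ is part of the input.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) combines Theorem~\ref{acm}, for $k=d+1$, with Lemma~\ref{sandwich}.

For (b), suppose that the formula holds. By condition (iii), $\rh(G)=r(G)$, and
$\rh(G+e)=r(G)$ for $e\in F$. For $e\notin F$ we have
$\rh(G+e)\ge r(G+e)>r(G)$. So $F$ can be computed. Two clusters sharing $d$
vertices would have a rigid union. Hence the clusters are found by listing the
copies of $K_{d+2}$ in $F$ and extending each one greedily.

For the converse, note that by Theorem~\ref{acm} the function $\rh$ is the rank
function of a matroid: take the row matroid of $R(K(V),\cdot)$ over the skew
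field and contract the $n$ diagonal rows, which are independent. The hypothesis
puts $F$ in the closure of $G$ in this matroid. So $\rh(F)=\rh(G)=r(G)$, which
is condition (iii).

For (c), find $r(G)$ and $F$ by substituting random integers into the rigidity
matrix, and test condition (iv) in the same way. All minors involved have
polynomial degree, so the Schwartz--Zippel lemma bounds the probability of
error.
\end{proof}

This applies to linkages as follows. Let $H$ be a pinned graph with inner
vertices $I$, with $d|I|$ edges, and with a set $B$ of at least $d+1$ generic
pins. It is isostatic exactly when $H\cup K(B)$ is rigid. Test whether
$\rh(H\cup K(B))$ has the full value. A negative answer is always correct. A
positive answer is correct unless $H\cup K(B)$ violates the Dress formula. Once
$H$ is known to be isostatic, its Assur components are the strongly connected
components of an orientation with out-degree $d$ at each inner vertex, by Shai,
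Sljoka and Whiteley~\cite[Theorem 3.5]{SSlW}.

We turn to Graver's abstract $d$-rigidity matroids~\cite{Graver}. By a theorem
of Nguyen~\cite{Nguyen}, these are the matroids on $K(V)$ of rank
$dn-\binom{d+1}{2}$ in which every $K_{d+2}$ is a circuit.

\begin{corollary}\label{abstract}
In every dimension, $\rh$ is the rank function of an abstract $d$-rigidity
matroid, and $\rh\ge r$. A graph violates the Dress formula if and only if this
matroid gives its closure a larger rank than generic rigidity does.
\end{corollary}

\begin{proof}
We saw above that $\rh$ is a matroid rank function. On complete graphs, and on
the proper subgraphs of $K_{d+2}$, we have $r=c$ and hence $\rh=r$. So Nguyen's
conditions hold. The last assertion is the equivalence of (ii) and (iii).
\end{proof}

Thus, wherever generic rigidity gives a closed graph the largest rank possible
in an abstract rigidity matroid, the Dress formula holds for that graph. For
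$d=3$, and for all graphs at once, this implication follows
from~\cite{CJT1,CJT2}. Corollary~\ref{abstract} gives it one graph at a time and
in every dimension. It also shows that the graph $K_{6,6}$, which refutes
Graver's original conjecture for $d=4$, is an instance of a general rule: every
failure of the Dress formula is a failure of maximality.

\section{Concluding comments}
Theorem~\ref{main} marks out the range of the counting method. A stress of a
closed graph that does not come from the rigid clusters is always signalled at
first order, and it can exist only because the coordinates along a single axis
commute with one another. If no rank is gained by giving up that commutativity,
then the count on clusters is exact.

Two questions remain. In 3-space, the conjecture of Dress is equivalent by
Theorem~\ref{main} to the statement that identity (v) holds for all graphs. We
have not proved that statement. In higher dimensions, we have not decided
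whether $\rh(G)=c(G)$ for every graph. Equality would show that the count $c$ is
the rank function of a matroid in every dimension, and that it can be evaluated
in polynomial time for fixed $d$. That matroid would be the natural one to
compare with the cofactor matroid, which Whiteley~\cite{Wh96} conjectured to be
the maximal abstract rigidity matroid.

\end{document}
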